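# Parametrices of fully elliptic 3b-operators via self-improving expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Hintz proved that fully elliptic 3b-pseudodifferential operators have parametrices with polyhomogeneous Schwartz kernels. We give a short proof of this theorem, with finite rank errors and slightly better bounds on the index sets. An $L^2$ estimate produces a Green operator, and commutators show that its kernel is conormal. We then show that a partial expansion of this kernel implies one of higher order. The only polyhomogeneous inverse needed as input is that of a single b-operator.*

## 1. Introduction

A model for the operators studied here is

$$\langle x\rangle^2\bigl(D_t^2+D_x^2+V(t,x)+V_{\mathcal T}(x)\bigr),\qquad (t,x)\in\mathbb R\times\mathbb R^{n-1},$$

with decaying potentials. It is almost translation-invariant far out along the $t$-axis, and almost dilation-invariant far from that axis. Its Green's function depends on the lengths $\langle x\rangle,\langle x'\rangle,t,t',t-t'$, and has a different asymptotic regime for each ordering of their relative sizes. The main theorem of [Hin26], Theorem 6.4 there, gives joint expansions in all these regimes for every fully elliptic 3b-operator. We reprove it, using the definitions of [Hin26] but none of its results.

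### 1.1. The 3b-setting and the main result

Let $M_0$ be a compact $n$-manifold with boundary defining function $T$, and let $\mathfrak p\in\partial M_0$. Take coordinates $(T,X)$ centered at $\mathfrak p$. Let $R$ be smooth and positive on $M_0\setminus\{\mathfrak p\}$, with $R^2=T^2+|X|^2$ near $\mathfrak p$. Put

$$t=1/T,\qquad y=\log t,\qquad x=X/T,\qquad r=R/T.$$

The space $M=[M_0;\{\mathfrak p\}]$ has two boundary hypersurfaces: the front face $\mathcal T$, defined by $R$, and $\mathcal D$, defined by $1/r$. The *3b-vector fields* are spanned near $\mathcal T$ by $r\partial_t,r\partial_x$, or equivalently by $R\partial_y,R\partial_X$. Away from $\mathcal T$ they are the b-vector fields. Kernels and adjoints refer to a positive 3b-density $\mu$, equal to $r^{-n}|dt\,dx|=R^{-n}|dy\,dX|$ near $\mathcal T$.

The double space $Z=M^2_{3\mathrm b}$ is obtained from the b-double space $(M_0)^2_{\mathrm b}$. One blows up the point of the b-diagonal over $(\mathfrak p,\mathfrak p)$, and then the lifts of

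$$\{(\mathfrak p,\mathfrak p)\},\quad \{\mathfrak p\}\times\partial M_0,\quad \partial M_0\times\{\mathfrak p\},\quad \{\mathfrak p\}\times M_0,\quad M_0\times\{\mathfrak p\}.$$

Primes denote the second factor. Set

$$\Delta=\Bigl(R^2+R'^2+\Bigl(\frac{T-T'}{T+T'}\Bigr)^2\Bigr)^{1/2}.$$

Each boundary hypersurface of $Z$ is specified by which of $T,T',R,R',\Delta$ vanish on it:

| face | vanishing | face | vanishing |
|---|---|---|---|
| $\mathrm{ff}_{\mathcal D}$ | $T,T'$ | $\mathrm{lb}_{\mathcal D}$ | $T$ |
| $\mathrm{lf}$ | $T,T',R$ | $\mathrm{lb}_{\mathcal T}$ | $T,R$ |
| $\mathrm{rf}$ | $T,T',R'$ | $\mathrm{rb}_{\mathcal D}$ | $T'$ |
| $\mathrm{if}$ | $T,T',R,R'$ | $\mathrm{rb}_{\mathcal T}$ | $T',R'$ |
| $\mathrm{ff}_{\mathcal T}$ | all five | | |

We use three classes of operators.

- Kernels in $\Psi^m=\Psi^m_{3\mathrm b}(M)$ are conormal of order $m$ to the diagonal, smooth up to $\mathrm{ff}_{\mathcal D}$ and $\mathrm{ff}_{\mathcal T}$, and flat at the other faces.
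- Kernels in $\Psi_{3\mathrm b}^{-\infty,\mathcal E}$ are polyhomogeneous on $Z$ with index sets $\mathcal E$.
- Kernels in $\Psi^{-\infty,(\mathcal E_1,\dots,\mathcal E_4)}$ are polyhomogeneous on $M^2$ relative to a right b-density, with the listed index sets at $\mathcal D\times M$, $\mathcal T\times M$, $M\times\mathcal D$, $M\times\mathcal T$.

Restricting the kernel of $P\in\Psi^m$ to $\mathrm{ff}_{\mathcal T}$, to $\mathrm{ff}_{\mathcal D}$, and to their intersection gives three model operators:

$$P_{\mathcal T}\ \text{on}\ \mathbb R_t\times\mathbb R_x^{n-1},\qquad P_{\mathcal D}\ \text{on}\ \mathbb R_y\times\mathcal D^\circ,\qquad P_0\ \text{on}\ \mathbb R_t\times(\mathbb R_x^{n-1}\setminus0).$$

Each commutes with translations of the first variable, and $P_0$ also commutes with dilations. The operator $P_0$ is the limit of $P_{\mathcal T}$ as $|x|\to\infty$. It is also the limit of $P_{\mathcal D}$ as $X\to0$, with $(y,X)$ in place of $(t,x)$. We write $\hat P_\bullet(\sigma)$ for the action on functions $e^{-i\sigma t}v$, respectively $e^{-i\sigma y}v$.

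**Definition 1.1 (Full ellipticity; [Hin26, Definition 6.3]).** Let $P\in\Psi^m$ have elliptic principal symbol, and put $\beta=\alpha_{\mathcal D}-\alpha_{\mathcal T}$. Then $P$ is *fully elliptic with weights $\alpha_{\mathcal D},\alpha_{\mathcal T}$* if:

1. $\beta$ is not the real part of an indicial root of $\hat P_{\mathcal T}(0)$, and $\hat P_{\mathcal T}(0)\colon H_{\mathrm b}^{s,\beta}(\mathcal T)\to H_{\mathrm b}^{s-m,\beta}(\mathcal T)$ is invertible;
2. $\hat P_0(\pm1)$ are invertible on the Sobolev scale of b-type with weight $|x|^{-\beta}$ at $x=0$ and of scattering type at infinity;
3. $\hat P_{\mathcal D}(\sigma)\colon H_{\mathrm b}^{s,-\beta}(\mathcal D)\to H_{\mathrm b}^{s-m,-\beta}(\mathcal D)$ is invertible for $\operatorname{Im}\sigma=-\alpha_{\mathcal D}$;
4. $\hat P_{\mathcal T}(\sigma)$ is injective on scattering Sobolev spaces for real $\sigma\ne0$.

Here $H_{\mathrm b}$ is defined using b-densities, and an indicial root $\gamma$ corresponds to the behavior $r^{-\gamma}$. Let $(\beta^-,\beta^+)$ be the largest interval around $\beta$ containing no real part of an indicial root. An infinite endpoint may be replaced below by any finite one.

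**Theorem 1.2 (Parametrices).** *Let $P\in\Psi^m$ be fully elliptic with weights $\alpha_{\mathcal D},\alpha_{\mathcal T}$. There is $G\in\Psi^{-m}+\Psi_{3\mathrm b}^{-\infty,\mathcal E}$ such that*

$$PG=I-\Pi',\qquad \Pi'\in\Psi^{-\infty,(\emptyset,\emptyset,\mathcal E_{\mathrm{rb}_{\mathcal D}},\mathcal E_{\mathrm{rb}_{\mathcal T}}-1)},$$

$$GP=I-\Pi,\qquad \Pi\in\Psi^{-\infty,(\mathcal E_{\mathrm{lb}_{\mathcal D}},\mathcal E_{\mathrm{lb}_{\mathcal T}},\emptyset,\emptyset)},$$

*with $\Pi,\Pi'$ of finite rank. For all sufficiently small $\epsilon>0$,*

$$\begin{aligned}
&\operatorname{Re}(\mathcal E_{\mathrm{ff}_{\mathcal D}}\setminus\{(0,0)\})\ge\epsilon,&&\operatorname{Re}(\mathcal E_{\mathrm{ff}_{\mathcal T}}\setminus\{(0,0)\})\ge1,\\
&\operatorname{Re}\mathcal E_{\mathrm{lf}}\ge-\beta^-,&&\operatorname{Re}\mathcal E_{\mathrm{rf}}\ge1+\beta^+,\\
&\operatorname{Re}\mathcal E_{\mathrm{lb}_{\mathcal D}}\ge\alpha_{\mathcal D}+\epsilon,&&\operatorname{Re}\mathcal E_{\mathrm{rb}_{\mathcal D}}\ge-\alpha_{\mathcal D}+\epsilon,\\
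&\operatorname{Re}\mathcal E_{\mathrm{lb}_{\mathcal T}}\ge\alpha_{\mathcal D}+\epsilon-\beta^-,&&\operatorname{Re}\mathcal E_{\mathrm{rb}_{\mathcal T}}\ge-\alpha_{\mathcal D}+\epsilon+1+\beta^+,\\
&\operatorname{Re}\mathcal E_{\mathrm{if}}\ge1+\beta^+-\beta^-.
\end{aligned}$$

Taking $G$ as both the left and the right parametrix gives [Hin26, Theorem 6.4]. The bounds at $\mathrm{lb}_{\mathcal T}$, $\mathrm{rb}_{\mathcal T}$ and $\mathrm{if}$ are somewhat stronger than those stated there.

### 1.2. Overview of the proof

The original proof constructs polyhomogeneous inverses of $P_{\mathcal T}$ and $P_{\mathcal D}$. This uses the semiclassical scattering, scattering-b-transition, semiclassical cone and edge-b calculi. It then sums two asymptotic series while tracking nine index sets.

We need only $L^2$ lower bounds for these models. They give a Green operator $G$, whose kernel we then examine. For a vector field $V$ generating an approximate symmetry, one has schematically

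$$[V,G]=-G[V,P]G .$$

Composition preserves the number of orders to which a kernel can be expanded, counted relative to its weight. The right side also has a better weight than $G$ at the face associated with $V$. So an expansion of $G$ to order $N$ gives one to order $N+\epsilon$ at that face. Similar gains hold at all faces, and induction gives polyhomogeneity. The bounds on the index sets are read off from pointwise estimates.

### 1.3. Related literature

The theorem and its setting are due to Hintz. Section 7 of [Hin26] also proves the Fredholm property by estimates, using the small versions of the calculi listed above. Proposition 3.1 follows that strategy, but replaces those calculi by a compactness argument and slowly varying cutoffs, as in limit operator theory [RRS04].

The use of commutators goes back to Beals [Bea77], and that of exponential weights to Combes–Thomas [CT73]. Radial vector fields and pushforwards are treated by Melrose [Mel92] and Mazzeo [Maz91]; Lemma 2.2 is a finite order version of their results. The charts of §2.1 are related to the ordered products of Kottke–Rochon [KR22]. Deriving expansions from a finite-dimensional quotient, as in Proposition 4.2, is an idea of Casselman and Wallach; see [Wal88, Chapter 4].

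### 1.4. Guide to the paper

In §2 we set up coordinates and partial expansions. In §3 we construct $G$ and prove conormal bounds. In §4 we prove polyhomogeneity and Theorem 1.2.

## 2. Scales, partial expansions, and pseudodifferential operators

We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ if also $b\lesssim a$. Subscripts indicate factors in a product of copies of $M$. On $Z$ put

$$\ell=\frac R\Delta,\qquad \ell'=\frac{R'}\Delta,\qquad h=\ell\ell',\qquad g=\frac{TT'}{(T+T')^2}\sim e^{-|y-y'|},\qquad \omega=\frac1{gh}.$$

The function $1/\omega$ vanishes exactly at the faces other than $\mathrm{ff}_{\mathcal D}$ and $\mathrm{ff}_{\mathcal T}$. Since $\Delta_{13}\lesssim\Delta_{12}+\Delta_{23}$, we have $\omega_{13}\lesssim\omega_{12}\omega_{23}$.

### 2.1. Coordinates

The *scales* of $k\le3$ points $z_i\in M^\circ$ are $1,T_i,R_i,\Delta_{ij}$. Embed $(M^\circ)^k$ in a compact space using the points $z_i\in M_0$, the quotients $a/(a+b)$ of scales, and the bounded functions

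$$\frac{X_i}{R_i},\qquad \frac{T_i-T_j}{(T_i+T_j)\Delta_{ij}},$$

where $X$ is extended smoothly to $M_0$. Let $Z_k$ be the closure.

**Lemma 2.1 (Charts).** *$Z_k$ is a manifold with corners, with $Z_1=M$ and $Z_2=Z$. The projections $Z_3\to Z$ are b-maps. In suitable charts, the projection forgetting $z_2$ is*

$$\rho_H=\prod_{j\in S_H}\tilde\rho_j,\qquad \theta=\text{some of the }\tilde\theta,\tag{2.1}$$

*with disjoint nonempty sets $S_H$. On its fibers, $d\mu(z_2)$ is $\Delta_*/R_2$ times a smooth b-density, where $\Delta_*$ is a smooth replacement for $\min(\Delta_{12},\Delta_{23})$.*

*Proof.* Near a given point of $Z_k$, choose coordinates $\xi$ on $(M^\circ)^k$, each with an assigned scale, as follows.

- If $R_i\to0$, use the components of $X_i$, with scale $R_i$. Otherwise use ordinary coordinates on $\partial M_0$, or on $M_0^\circ$ if $z_i$ stays in the interior, with scale $1$.
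- Process the points tending to the boundary in the order $z_1,z_3,z_2$. If $T_i$ is not comparable to an earlier $T_j$, use $T_i$, with scale $T_i$. Otherwise use $y_i-y_j$, with scale $\Delta_{ij}$, choosing such a $j$ with $\Delta_{ij}$ least.

By the triangle inequality, a $\Delta_{ij}$ not yet assigned is comparable to $1$ or to the larger of the other two. Sort the scales into classes $C_0\gg C_1\gg\cdots\gg C_l$ of comparable size, with $1\in C_0$. For each $j\ge1$, some coordinate with scale in $C_j$ is comparable to that scale. Call its absolute value $s_j$, and put $s_0=1$. Then

$$\rho_j=s_j/s_{j-1},\qquad \theta=\xi/s_j\quad(\xi\text{ any other coordinate with scale in }C_j)$$

is a chart. Every scale is a monomial in the $\rho_j$ times a smooth positive function. The embedding functions are smooth in $(\rho,\theta)$ and conversely. Hence the charts are compatible, and the projections are b-maps.

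Choose $s_j$ among the coordinates of $(z_1,z_3)$ whenever $C_j$ contains a scale of that pair. Forgetting $z_2$ then deletes some classes and some $\theta$'s, which gives (2.1). The density $\prod d\xi/(\text{scale of }\xi)$ is a smooth positive b-density, which gives the formula for $d\mu(z_2)$.

It remains to identify $Z_2$. Where $T\ll T'$, the space $(M_0)^2_{\mathrm b}$ has coordinates $T/T',T',X,X'$. The successive centers of blow-up are

$$\{T'=X=X'=0\},\quad\{T'=X=0\},\quad\{T'=X'=0\},\quad\{T/T'=X/T'=0\}.$$

Where $T\sim T'$, the last center is absent and the others are preceded by $\{y-y'=T'=X=X'=0\}$. If a point is away from $\mathfrak p$, omit the centers involving its $X$. In projective coordinates, each blow-up divides the coordinates defining its center by the largest of them. The resulting charts are those above. The case $T'\ll T$ is symmetric, and $Z_1$ is a single such blow-up. ∎

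The construction also works when some scales are allowed to be larger than $1$. One simply lists the classes above $C_0$ as well.

Fix a b-vector field $S$ on $M$ equal to $\partial_y$, at fixed $X$, in a collar of $\partial M_0$. The charts show that the b-vector fields on $Z$ are spanned by

$$\text{the 3b-vector fields on either factor},\qquad \Delta S,\qquad S+S'.\tag{2.2}$$

### 2.2. Partial expansions

A *weight* $w$ is a product of real powers of boundary defining functions. Write $u\in\mathcal A(w)$ if all b-derivatives of $u$ are $O(w\prod_H\rho_H^{-\delta})$ for every $\delta>0$. This convention absorbs logarithms.

In a chart put $V_j=\rho_j\partial_{\rho_j}$ and $\rho_I=\prod_{j\in I}\rho_j$. For $N\ge0$, write $u\in\mathcal S^N(w)$ if near each point there is a polynomial $p\ne0$ with

$$\prod_{j\in I}p(V_j)\,u\in\mathcal A(w\rho_I^N)\qquad\text{for every set $I$ of indices, including }\emptyset.\tag{2.3}$$

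Any nonzero multiple of $p$ also works. Note that $\mathcal S^0(w)=\mathcal A(w)$.

**Lemma 2.2 (Calculus of partial expansions).**

1. *The spaces $\mathcal S^N(w)$ do not depend on the charts. They are preserved by b-differential operators, and by products and b-map pullbacks, with the corresponding weights. They are also preserved by pairing in some of the variables $\theta$ with a compactly supported distribution depending smoothly on the other variables.*
2. *Let $f$ be locally of the form (2.1), and let $u\in\mathcal S^N(\tilde w)$. Suppose $\tilde w/f^*w$ is bounded and vanishes at the faces belonging to no $S_H$. Then the fiber integral $f_*u$ against a smooth b-density lies in $\mathcal S^N(w)$.*
3. *$\mathcal S^\infty(w):=\bigcap_N\mathcal S^N(w)$ consists of the polyhomogeneous elements of $\mathcal A(w)$.*

*Proof.* We claim that (2.3) holds if and only if $u/w$ is locally a finite sum of terms

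$$a\prod_{j\notin I}\rho_j^{\gamma_j}(\log\rho_j)^{k_j},\qquad\operatorname{Re}\gamma_j\ge0,\tag{2.4}$$

where $a$ is smooth in $\theta$ and in $\rho_j$, $j\notin I$, with values in $\mathcal A(\rho_I^N)$. Taylor expansion of $a$ shows that these terms satisfy (2.3).

For the converse, consider first one variable and functions with values in a Fréchet space. If $u\in\mathcal A(1)$ and $p(V)u\in\mathcal A(\rho^N)$, integration of this ODE gives

$$u-\sum_{0\le\operatorname{Re}\gamma<N}\ \sum_k\rho^\gamma(\log\rho)^kc_{\gamma,k}\in\mathcal A(\rho^N),$$

where the sum is finite. Apply this to each $\rho_j$ in turn, with values in the space defined by (2.3) in the remaining variables. This proves the claim.

Sums of terms (2.4) are stable under the operations in (1). Part (3) follows because the expansions for different $N$ agree, by uniqueness of their coefficients.

For (2), localize to a chart. For every $j\in S_H$ we have $V_Hf_*u=f_*(\tilde V_ju)$. Hence

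$$\prod_{H\in I}p(V_H)^{|S_H|}f_*u=f_*\Bigl(\prod_{H\in I}\prod_{j\in S_H}p(\tilde V_j)\,u\Bigr).$$

The integrand has weight $f^*(w\rho_I^N)$, with extra decay at the faces belonging to no $S_H$. Integration costs at most logarithmic factors, and the same holds for b-derivatives. ∎

### 2.3. Pseudodifferential operators and composition

Near the diagonal, $Z$ has coordinates $(z,\zeta)$ with $z\in M$ and $\zeta=(y'-y,X'-X)/R$, or the usual b-coordinates away from $\mathcal T$. The ordinary symbol calculus applies in $\zeta$, with smooth dependence on $z\in M$. For elliptic $P\in\Psi^m$ it gives $Q\in\Psi^{-m}$, supported near the diagonal, with

$$E=I-PQ\in\Psi^{-\infty},\qquad E'=I-QP\in\Psi^{-\infty}.$$

Indeed, the part of $P$ away from the diagonal composes with $Q$ by pairing in $\zeta$, which preserves smoothness and flatness on $Z$.

Let $H^s$, with norm $\|\cdot\|_s$, be the Sobolev space defined by 3b-derivatives and $L^2(\mu)$. Call a family of operators *uniform of order $m$* if it is a bounded family of order $m$ pseudodifferential operators in the $\zeta$-charts, and all 3b-derivatives of its kernels are $O(\omega^{-\infty})$ away from the diagonal. Local theory and Schur's test give boundedness $H^s\to H^{s-m}$. In the elliptic case the symbolic parametrix also gives

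$$\|u\|_{s+m}\lesssim\|Au\|_s+\|u\|_0.\tag{2.5}$$

Call a real function $\varphi$ *$\delta$-slow*, for $0<\delta\le1$, if $|\varphi(z)-\varphi(z')|\lesssim\delta\log\omega$ and its 3b-derivatives of positive order are $O(\delta)$. For uniform $A$ of order $m$, inspection of the kernels gives

$$[A,\varphi]=O(\delta),\qquad e^\varphi Ae^{-\varphi}-A=O(\delta)\qquad\text{as maps }H^s\to H^{s-m}.\tag{2.6}$$

These statements also hold on the three model spaces, with the limiting forms of $\mu$ and $\omega$.

**Lemma 2.3 (Composition).**

1. *Operators in $\Psi^m$ preserve $\mathcal S^N(w)$ for every weight $w$ on $M$, or on $Z$, where they act in the left variable.*
2. *Let $w=h^{1/2+\epsilon}g^\epsilon$ with $\epsilon>0$, and let $A\in\mathcal S^N(w)$. Then $A$ preserves $\mathcal S^N(\rho_{\mathrm{ff}_{\mathcal D}}^\epsilon w)$ and $\mathcal S^N(\Delta w)$ on $Z$, and $\mathcal A(R^{1/2})$ on $M$.*

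*Proof.* Pull both kernels back to $Z_3$, multiply, and integrate in $z_2$. For functions on $M$, fix $z_3$. A diagonal singularity is a distribution in the fiber variable $\zeta$. By Lemmas 2.1 and 2.2, we need only compare weights. The faces belonging to no $S_H$ are those where only $T_2$, or only $T_2$ and $R_2$, vanish.

For (1), replacing $z_1$ by $z_2$ changes each scale, and hence each weight, by at most a power of $\omega_{12}$. The kernel is $O(\omega_{12}^{-\infty})$, and $1/\omega_{12}$ vanishes at the two faces just mentioned.

For (2), put $\Delta^*=\max(\Delta_{12},\Delta_{23})$. Then

$$\frac{w_{12}w_{23}}{w_{13}}\,\frac{\Delta_*}{R_2}\sim\frac{\Delta_{13}}{\Delta^*}\Bigl(\frac{R_2}{\Delta_*}\frac{\Delta_{13}}{\Delta^*}\Bigr)^{2\epsilon}\Bigl(\frac{g_{12}g_{23}}{g_{13}}\Bigr)^\epsilon.\tag{2.7}$$

All three factors are bounded. The last is comparable to $\exp(-2\epsilon\operatorname{dist}(y_2,[y_1,y_3]))$, so it vanishes at the two faces above. Since $\Delta_{23}\Delta_{13}/\Delta^*\le\Delta_{13}$, the weight $\Delta w$ is preserved.

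Three faces lie over $\mathrm{ff}_{\mathcal D}$. Their sets of vanishing scales are

$$\{T_1,T_3\},\qquad\{T_1,T_2,T_3\},\qquad\{T_1,T_2,T_3,R_2\}.$$

At the first and third, (2.7) vanishes to order $2\epsilon$. At the second, $\rho_{\mathrm{ff}_{\mathcal D}}(z_2,z_3)$ vanishes. So $\rho_{\mathrm{ff}_{\mathcal D}}^\epsilon w$ is preserved.

Finally, for fixed $z_3$ we have $w_{12}R_2^{1/2}\Delta_*/R_2\sim R_1^{1/2}\omega_{12}^{-\epsilon}$. This gives the last assertion. ∎

### 2.4. The b- and scattering operators

Let $P$ be elliptic. Fourier transforming the kernel of $P_{\mathcal T}$ in $(t-t',x-x')/r$ shows that $\hat P_{\mathcal T}(\sigma)$ has a symbol $p(x,r\sigma,r\xi)$. Here $p$ is elliptic of order $m$ in its last two arguments, with bounds stable under $r\partial_x$. For real $\sigma\ne0$ this is an elliptic scattering symbol of order $(m,m)$, continuous in $\sigma$.

Integrating the kernels in $(t-t')/r$ or $(y-y')/R$ shows that $\hat P_{\mathcal T}(0)$ and $\hat P_{\mathcal D}(\sigma)$ are elliptic b-operators. The latter is entire in $\sigma$. Both have the indicial operator $\hat P_0(0)$. Likewise, $\hat P_0(\pm1)$ is elliptic, of b-type at $0$ and of scattering type at infinity.

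We use the following classical facts [Mel93, Chapter 5], [Mel94].

- An elliptic scattering operator is Fredholm, and its kernel and cokernel consist of Schwartz functions.
- An elliptic b-operator $A$ is Fredholm at weights which are not real parts of indicial roots. If $v$ is conormal and $Av$ is polyhomogeneous, then $v$ is polyhomogeneous. All b-operators preserve polyhomogeneity.
- Suppose $A$ is invertible at a weight in an indicial gap $(\beta^-,\beta^+)$. Then $A^{-1}$ is the sum of a small b-operator and a kernel polyhomogeneous on the b-double space. Relative to a right b-density, its exponents have real parts at least $\beta^+$, $0$, $-\beta^-$ at the left, front and right faces.

By elliptic regularity in these calculi, the conditions of Definition 1.1 do not depend on the differential order or the scattering decay order.

## 3. Fully elliptic 3b-operators: Fredholm theory and conormal bounds

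Replace $P$ by $\Gamma^{-1}P\Gamma\in\Psi^m$, where

$$\Gamma=T^{\alpha_{\mathcal D}}R^{-\beta-1/2}.$$

This conjugates the models and shifts $\beta$ and $\beta^\pm$ by $-\beta-\frac12$. Until the final proof we therefore assume

$$\alpha_{\mathcal D}=0,\qquad\beta^-<\beta=-\tfrac12<\beta^+.$$

The base spaces in Definition 1.1(1)–(3) are now the $L^2$ spaces induced by $\mu$. Conditions (1)–(3) thus pass to $P^*$, whose indicial gap is $(-1-\beta^+,-1-\beta^-)$. Fix $k\in\mathbb N$ with $k+m\ge1$.

**Proposition 3.1 (Fredholm property).** *$P^*$ is fully elliptic. The map $P\colon H^{k+m}\to H^k$ is Fredholm, and $\ker P,\ \ker P^*\subset H^\infty$.*

*Proof.* All estimates are for compactly supported smooth functions, and extend by density. For integer $j\ge0$, Plancherel's theorem on a model space gives

$$\|u\|_j^2\sim\int\|\hat u(\sigma)\|_{j,\sigma}^2\,d\sigma.$$

The norm $\|\cdot\|_{j,\sigma}$ is defined by replacing $\partial_t$, or $\partial_y$, by $\sigma$ in the 3b-derivatives.

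• *The operator $P_0$.* Condition (2) gives $\|v\|_0\lesssim\|\hat P_0(\sigma)v\|_{k,\sigma}$ for $\sigma=\pm1$. Dilation invariance gives it for all $\sigma\ne0$, with the same constant. By Plancherel and (2.5),

$$\|u\|_{k+m}\lesssim\|P_0u\|_k.\tag{3.1}$$

• *Estimates modulo a cutoff.* Let $A=P_{\mathcal T}$ or $P_{\mathcal D}$, acting on $\mathbb R\times Y$. The kernel of $A$ converges to that of $P_0$ at the end of $Y$, and the tails of both are uniformly $O(\omega^{-\infty})$. So (3.1) holds for $A$ on functions supported far enough out.

Let $\chi\in C_c^\infty(Y)$ be a cutoff function of $\delta\log r$, respectively $\delta\log R$. It is $\delta$-slow. Apply the preceding estimate to $(1-\chi)u$, and (2.5) to $\chi u$. For small $\delta$ the commutators are absorbed by (2.6), and we obtain

$$\|u\|_{k+m}\lesssim\|Au\|_k+\|\chi u\|_0.\tag{3.2}$$

Insert functions with Fourier transform concentrating at $\sigma$. This gives, uniformly for real $\sigma$,

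$$\|v\|_{1,\sigma}\lesssim\|\hat A(\sigma)v\|_{k,\sigma}+\|\chi v\|_0.\tag{3.3}$$

Since $|\sigma|\,\|\chi v\|_0\lesssim\|v\|_{1,\sigma}$, the last term is absorbed for large $|\sigma|$.

The same argument applies to $A^*$. Hence $\hat P_{\mathcal T}(\sigma)$ has index zero for large $|\sigma|$, and so for all $\sigma\neq0$. Condition (4) therefore holds for $P^*$ too.

• *Removing the cutoff.* Suppose $\|v_j\|_0=1$ and $\|\hat A(\sigma_j)v_j\|_{k,\sigma_j}\to0$. By (3.3), the $\sigma_j$ are bounded, the $v_j$ are bounded in $H^1_{\mathrm{loc}}$, and $\liminf\|\chi v_j\|_0>0$. Along a subsequence, $\sigma_j\to\sigma$ and $v_j\rightharpoonup v$ in $L^2$, with $v\ne0$ by Rellich's theorem. Pairing with test functions gives $\hat A(\sigma)v=0$. This contradicts (1), (3) or (4).

Thus $\|v\|_0\lesssim\|\hat A(\sigma)v\|_{k,\sigma}$ uniformly in $\sigma$. It follows that (3.1) holds for $P_{\mathcal T}$ and $P_{\mathcal D}$.

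• *The operator $P$.* As before, (3.1) now holds for $P$ on functions supported where $R$ is small, or where $1/r$ is small. Use a $\delta$-slow partition of unity, built from $\delta\log R$ and $\delta\log r$, with one piece in each of these regions and one compactly supported piece. It gives (3.2) for $P$, with $\chi\in C_c^\infty(M^\circ)$, and likewise for $P^*$. Rellich's theorem and elliptic regularity finish the proof. ∎

Choose bases $u_i$ of $\ker P$ and $v_j$ of $\ker P^*$. Choose $\psi_i,\phi_j\in C_c^\infty(M^\circ)$ dual to them. The map

$$\mathcal P(u,c)=\Bigl(Pu+\sum c_j\phi_j,\ (\langle u,\psi_i\rangle)_i\Bigr)$$

is invertible. Let $G\colon H^k\to H^{k+m}$ be the upper left entry of its inverse. Then

$$PG=I-\Pi',\quad GP=I-\Pi,\qquad\Pi'=\sum\phi_j\langle\cdot,v_j\rangle,\quad\Pi=\sum u_i\langle\cdot,\psi_i\rangle.$$

Let $J$ be the orthogonal projection onto the span of all $\phi_j$ and $\psi_i$. Its kernel is in $C_c^\infty$, and

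$$\Pi=\Pi J=(I-GP)J,\qquad\Pi'=J\Pi'=J(I-PG).$$

Put $K=G-Q$. Then $PK=E-\Pi'$ and $KP=E'-\Pi$. Expanding $QPG$ and $GPQ$, and using $\Pi'=\Pi'E$, gives

$$K=E'Q+E'GE-E'(I-GP)JQ-QJ(I-PG)E.\tag{3.4}$$

**Proposition 3.2 (Conormal bounds).** *For some $\epsilon>0$, we have $K\in\mathcal A(h^{1/2+\epsilon}g^\epsilon)$.*

*Proof.* • *Exponential weights.* Let $\varphi$ be bounded and $\delta$-slow. Subtract a constant so that it vanishes at a fixed point. By (2.6), conjugating the function components of $\mathcal P$ by $e^\varphi$ changes $\mathcal P$ by $O(\delta)$. For small $\delta$, therefore, $e^\varphi Ge^{-\varphi}\colon H^k\to H^{k+m}$ is bounded independently of $\varphi$. By (3.4), the same holds on every $H^s$.

• *Commutators.* Let $V=f(y)S$, where $f$ ranges over compactly supported functions with uniform bounds on each derivative. On kernels, $[V,\cdot]$ acts as $V+V'+\operatorname{div}_\mu V(z')$. Here

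$$V+V'=f(y')(S+S')+(f(y)-f(y'))S.\tag{3.5}$$

By (2.2), this is a b-vector field whose coefficients have uniformly bounded b-derivatives. It is tangent to the diagonal. So iterated commutators of such $V$ with operators in $\Psi^s$ are uniform. Expanding $G[V,P]G$ gives

$$[V,G]=-G[V,P]G-GVJ(I-PG)+(I-GP)JVG.$$

Let $K_1$ arise from $K$ by finitely many such commutators and compositions with 3b-vector fields on either side. By (3.4), $K_1$ is a sum of products of copies of $G$ and uniform operators, with smoothing factors at both ends of any product containing $G$. Consequently

$$\|e^\varphi K_1e^{-\varphi}\|_{L^2\to L^2}\lesssim1,\tag{3.6}$$

uniformly in $\varphi$ and in the functions $f$.

• *Pointwise bounds.* Fix $(z_0,z_0')$, and use the subscript $0$ for values there. For small fixed $c>0$, let

$$U=\{|X-X_0|\le cR_0,\ |y-y_0|\le c\Delta_0\},$$

and define $U'$ likewise. Where $R_0\sim1$, use an ordinary small 3b-ball. All scales are constant on $U\times U'$ up to bounded factors, and $\mu(U)\mu(U')\sim1/h_0$.

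Take $\varphi$ to be $\epsilon$ times the function

$$z\longmapsto\min\Bigl(\log\omega_0,\ \inf_{z'\in U'}\log\omega(z,z')\Bigr),$$

smoothed with a uniform partition of unity into 3b-balls. This is bounded and $\epsilon$-slow. Up to bounded errors, it equals $0$ on $U'$ and $\epsilon\log\omega_0$ on $U$. For small $\epsilon$, (3.6) shows that $K_1\colon L^2(U')\to L^2(U)$ has norm $O(\omega_0^{-\epsilon})$. After rescaling $U$ and $U'$ to unit size, the kernel $K_1$ is therefore $O(h_0^{1/2}\omega_0^{-\epsilon})$ in a fixed negative Sobolev space.

Use the two choices $f=1$ and $f=\tanh(y-y_0')$, cut off outside the $y$-range of $U\cup U'$. For the second choice,

$$\Delta^2\sim R^2+R'^2+(f(y)-f(y'))^2\qquad\text{on }U\times U'.$$

The fields $RS$ and $R'S'$ are 3b-vector fields. By (2.2) and (3.5), the operations defining $K_1$ thus generate all b-derivatives on $U\times U'$, with coefficients having bounded b-derivatives. These include all derivatives in the rescaled variables. Sobolev embedding now bounds every b-derivative of $K$ at $(z_0,z_0')$ by $Ch_0^{1/2}\omega_0^{-\epsilon}$. ∎

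Call $\alpha\in\mathbb R$ *admissible* if $\hat P_{\mathcal D}(\sigma)$ is invertible on $L^2$ for $\operatorname{Im}\sigma=-\alpha$. By the analytic Fredholm theorem, all but countably many $\alpha$ are admissible. For such $\alpha$, the operator $T^{-\alpha}PT^\alpha$ satisfies our standing assumptions, with the same $\beta^\pm$. Conjugating its Green operator and projections back gives $G_\alpha,\Pi_\alpha,\Pi'_\alpha$.

By Lemma 2.3, $G_\alpha$ preserves $\mathcal A(T^\alpha R^{1/2})$. It inverts $P$ on this space modulo the finite rank operators $\Pi_\alpha,\Pi_\alpha'$. Indeed, the identities extend from $C_c^\infty$ by dominated convergence in the integrals of that lemma.

## 4. Polyhomogeneity and the parametrix

### 4.1. The translation face

**Lemma 4.1 (Gain from the zero energy operator).** *There is an operator $B$, acting in the left variable on $Z$, with the following property. Let $w=\ell^cw_0$, where $w_0$ is a product of powers of $\ell',g,T$, and suppose*

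$$\tfrac12\le c<c+\eta<-\beta^-,\qquad\eta\le1.$$

*For every $N$, the operator $B$ preserves $\mathcal S^N(w)$, and*

$$I-BP\colon\mathcal S^N(w)\to\mathcal S^N(\ell^\eta w).$$

*Fixing $z'$ gives the same statement on $M$, with $R$ in place of $\ell$.*

*Proof.* Let $L=\hat P_{\mathcal T}(0)$ act in $x$ at fixed $(t,z')$. Let $\chi=\chi(\ell)$ be a cutoff, equal to $1$ near $\ell=0$ and of small support. Put $B=\chi L^{-1}\chi$.

Define $\bar\Delta$ by $\bar\Delta^2=\Delta^2-R^2$; it does not depend on $x$. Let $\hat Z$ be the space of §2.1 for the variables $(t,x,z')$, with $T$ small and $x\in\mathbb R^{n-1}$ unrestricted. Its scales are $1,T,R=T\langle x\rangle,T',R',\bar\Delta$. It agrees with $Z$ near $\operatorname{supp}\chi$. There $w\sim\hat w:=(R/\bar\Delta)^c\hat w_0$, with $\hat w_0$ independent of $x$.

To apply $L^{\pm1}$, add the integration variable $x_2$, with coordinate $Tx_2$ and scale $R_2=T\langle x_2\rangle$. By §2.4, the polyhomogeneous part of $L^{-1}$ has weight

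$$\min\bigl((R/R_2)^{-\beta^-},(R/R_2)^{-\beta^+}\bigr).$$

Both $c$ and $c+\eta$ lie in $(-\beta^+,-\beta^-)$. By Lemma 2.2, $L^{\pm1}$ therefore preserves $\mathcal S^N(\hat w)$ and $\mathcal S^N((R/\bar\Delta)^\eta\hat w)$. This proves the first assertion.

Let $F\in\mathcal S^N(w)$ and $u=\chi F$. It suffices to prove

$$Lu-\chi PF\in\mathcal S^N\bigl((R/\bar\Delta)^\eta\hat w\bigr).\tag{4.1}$$

Indeed, we may then apply $\chi L^{-1}$, and $(1-\chi^2)F$ already lies in $\mathcal S^N(\ell^\eta w)$. Away from $\{R/\bar\Delta=0\}$, (4.1) is automatic. Near this set we may replace $\chi PF$ by $Pu$, since $P(1-\chi)F\in\mathcal S^N(\ell^\eta w)$ by Lemma 2.3.

With $z_2=(t-\tau,x_2)$, we have

$$Pu=\int P(z,z_2)\,u(t-\tau,x_2,z')\,d\mu(z_2),\qquad Lu=\int P_{\mathcal T}(\tau,x,x_2)\,u(t,x_2,z')\,d\mu(z_2).$$

Add the further coordinate $T\tau$, with scale $\Delta_2=T\langle(x,x_2,\tau)\rangle$. Split both integrals using a cutoff $\vartheta=\vartheta(\Delta_2/\bar\Delta)$, equal to $1$ near $0$ and of small support.

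On $\operatorname{supp}\vartheta$, the function $\Delta_2$ defines $\mathrm{ff}_{\mathcal T}$ for the pair $(z,z_2)$. So $P-P_{\mathcal T}$ is $\Delta_2$ times a kernel of the same class as $P$. Also,

$$u(t-\tau,x_2,z')-u(t,x_2,z')=-\frac{T\tau}{\bar\Delta}\int_0^1\bar\Delta\,t\,(\partial_tu)(t-s\tau,x_2,z')\,ds.$$

The integrand is a b-derivative of $u$, up to a smooth factor, pulled back by a b-map depending smoothly on $s$. To see this, note that $|T\tau|\ll\bar\Delta$, so the shift in $t$ multiplies each scale by a smooth positive function. The difference of the two integrands therefore gains the factor $\Delta_2/\bar\Delta$.

On $\operatorname{supp}(1-\vartheta)$ this factor is bounded below, so each integrand has the gain separately. For the integral defining $Pu$ we work on $Z_3$, with $\Delta(z,z_2)/\Delta(z,z')$ as the factor.

Finally, $\Delta_2/\bar\Delta=(R/\bar\Delta)(\Delta_2/R)$. The kernels are flat where $\Delta_2/R$ or $\Delta_2/R_2$ is large. They absorb $\Delta_2/R$ and the change of weight from $z$ to $z_2$, as in Lemma 2.3(1). Lemma 2.2 gives (4.1). ∎

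Let $w=\ell^c\ell'^{c'}g^\epsilon$ be as in the lemma, and suppose $K\in\mathcal S^N(w)$. Then $\Pi'=E-PK\in\mathcal S^N(w)$. This kernel has compact support in $z$, so it vanishes near $\ell=0$. Since $E$ is flat there, $PK\in\mathcal S^N(\ell^\eta w)$. Lemma 4.1 yields

$$K\in\mathcal S^N(w)\quad\Longrightarrow\quad K\in\mathcal S^N(\ell^\eta w).\tag{4.2}$$

Applying this to adjoints gives the same gain in $\ell'$, provided $\frac12\le c'<c'+\eta<1+\beta^+$. Iterating with $N=0$, starting from Proposition 3.2, we obtain

$$K\in\mathcal A\bigl(\ell^{-\beta^-}\ell'^{\,1+\beta^+}g^\epsilon\bigr).\tag{4.3}$$

### 4.2. Solutions on the single space

The vector field $-(S+S')$ is the radial field $\rho\partial_\rho$ at $\mathrm{ff}_{\mathcal D}$, and $\operatorname{div}_\mu S$ vanishes at $\mathcal D$. Smoothness of kernels at $\mathrm{ff}_{\mathcal D}$ thus gives

$$[S,\Psi^s]\subset r^{-1}\Psi^s.\tag{4.4}$$

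**Proposition 4.2 (Polyhomogeneous solutions).** *If $v$ is conormal on $M$ and $Pv$ is polyhomogeneous, then $v$ is polyhomogeneous.*

*Proof.* Fix $0<\eta\le1$ with $\frac12+\eta<-\beta^-$. Choose $\alpha$ so that $v\in\mathcal A(T^\alpha R^{1/2})$ and all $\alpha+j\eta$, $j\in\mathbb N_0$, are admissible. Put

$$\mathcal X=\mathcal A(T^\alpha R^{1/2+\eta}),\qquad\mathcal X'=r^{-\eta}\mathcal X=\mathcal A(T^{\alpha+\eta}R^{1/2}).$$

It suffices to show that $v$ is polyhomogeneous modulo $\mathcal X'$. We can then repeat the argument for the remainder, since $P$ preserves polyhomogeneity.

By Lemma 4.1, $BPv$ is polyhomogeneous and $v-BPv\in\mathcal X$. So assume $v\in\mathcal X$. Consider

$$\mathcal F=\{u\in\mathcal X:Pu\in\mathcal X'\}/\mathcal X'.$$

For such $u$, the function $u-G_{\alpha+\eta}Pu$ represents the same class, and $P$ maps it into the range of $\Pi'_{\alpha+\eta}$. The kernel of $P$ on $\mathcal A(T^\alpha R^{1/2})$ is finite-dimensional. Hence $\mathcal F$ is finite-dimensional. By (4.4), $S$ acts on $\mathcal F$.

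Since $Pv$ is polyhomogeneous, some polynomial $q\ne0$ satisfies $q(S)Pv\in\mathcal X'$. By (4.4), $q(S)v$ defines a class in $\mathcal F$. The Cayley–Hamilton theorem now gives a polynomial $p\neq0$ with $p(S)v\in\mathcal X'$. Integrating this ODE, we find

$$v-\chi\sum_{\alpha\le\operatorname{Re}\gamma<\alpha+\eta}\ \sum_jT^\gamma y^jv_{\gamma,j}(X)\in\mathcal X'.$$

The sum is finite, $\chi$ is a cutoff near $\mathcal D$, and the $v_{\gamma,j}$ are conormal on $\mathcal D$.

Apply $P$ and compare coefficients over $\mathcal D^\circ$, where $P-P_{\mathcal D}=O(T)$. The coefficient of $T^\gamma y^j$ in $Pv$ is

$$\hat P_{\mathcal D}(-i\gamma)v_{\gamma,j}+\sum_{l\ge1}c_{j,l}\,(\partial_\sigma^l\hat P_{\mathcal D})(-i\gamma)v_{\gamma,j+l},$$

for constants $c_{j,l}$. It is polyhomogeneous on $\mathcal D$ by hypothesis. Elliptic b-regularity and descending induction on $j$ show that every $v_{\gamma,j}$ is polyhomogeneous. ∎

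### 4.3. Self-improvement

Fix $0<\epsilon\le1$ so small that (4.3) holds and

$$\tfrac12+2\epsilon<\min(-\beta^-,1+\beta^+).$$

Put $w=h^{1/2+\epsilon}g^\epsilon$.

**Proposition 4.3 (Improving the order of expansion).** *If $K\in\mathcal S^N(w)$, then $K\in\mathcal S^{N+\epsilon/5}(w)$.*

*Proof.* We first obtain a gain at each face separately.

• *The faces $\mathrm{lf},\mathrm{rf},\mathrm{if},\mathrm{lb}_{\mathcal T},\mathrm{rb}_{\mathcal T}$.* At each such face $H$, either $\ell$ or $\ell'$ vanishes. By (4.2) and its adjoint,

$$K\in\mathcal S^N(\rho_H^\epsilon w).\tag{4.5}$$

• *The face $\mathrm{ff}_{\mathcal D}$.* Let $w_1$ be $\rho_{\mathrm{ff}_{\mathcal D}}^\epsilon w$ or $\Delta w$. By Lemma 2.3 and the hypothesis, $G=Q+K$ preserves $\mathcal S^N(w_1)$. If $u\in\mathcal S^N(w)$, then $u(\cdot,z')\in H^\infty$ for each $z'$. Since $\Pi(I-J)=0$,

$$u=Ju+GP(I-J)u.$$

The kernel $Ju$ vanishes near $\mathrm{ff}_{\mathcal D}\cup\mathrm{ff}_{\mathcal T}$. Hence

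$$u\in\mathcal S^N(w),\quad Pu\in\mathcal S^N(w_1)\quad\Longrightarrow\quad u\in\mathcal S^N(w_1).\tag{4.6}$$

Take $u=[S,K]$. Then

$$Pu=[S,E]-[S,\Pi']-[S,P]K.$$

The kernel $\Pi'\in\mathcal S^N(w)$ vanishes near $\mathrm{ff}_{\mathcal D}$. The other two terms gain $r^{-1}\lesssim\rho_{\mathrm{ff}_{\mathcal D}}$ by (4.4). So (4.6) applies. In any chart at $H=\mathrm{ff}_{\mathcal D}$, the operator $[S,\cdot]$ equals $-\rho_H\partial_{\rho_H}$ modulo $\rho_H\mathrm{Diff}^1_{\mathrm b}$. Thus

$$\rho_H\partial_{\rho_H}K\in\mathcal S^N(\rho_H^\epsilon w)\qquad\text{near }H=\mathrm{ff}_{\mathcal D}.\tag{4.7}$$

• *The face $\mathrm{ff}_{\mathcal T}$.* Let $W$ be $\partial_t$, at fixed $x$, cut off to a neighborhood of $\mathcal T$. Near $\mathrm{ff}_{\mathcal T}$, the operation $A\mapsto[W,A]\,t$ acts on kernels as $t'(\partial_t+\partial_{t'})$. This field scales $T',T'(t-t'),T'x,T'x'$ simultaneously, so it is minus a radial field at $\mathrm{ff}_{\mathcal T}$. Globally, the operation is $g^{-1}$ times a b-differential operator, and it is a b-differential operator tangent to the diagonal where $T\sim T'$. Smoothness of kernels at $\mathrm{ff}_{\mathcal T}$ gives

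$$[W,\Psi^s]\subset TR\,\Psi^s.$$

Let $\tilde K$ be $K$ cut off to a small neighborhood of $\mathrm{ff}_{\mathcal T}$, and put $u=[W,\tilde K]\,t\in\mathcal S^N(w)$. Then

$$Pu=[W,P\tilde K-E]\,t+[W,E]\,t-[W,P]\tilde K\,t.$$

We have $\tilde K\in\mathcal S^N(g^\Lambda w)$ for every $\Lambda$. Since $R\le\Delta$, the last two terms lie in $\mathcal S^N(\Delta w)$.

For the first term, $P\tilde K-E$ lies in $\mathcal S^N(g^\Lambda w)$. It equals $-\Pi'-P(K-\tilde K)$, so it also lies in $\mathcal S^N(\Delta w)$. The zero sets of $g$ and $\Delta$ are disjoint, so it lies in $\mathcal S^N(g^\Lambda\Delta w)$. Thus $Pu\in\mathcal S^N(\Delta w)$, and (4.6) gives

$$\rho_H\partial_{\rho_H}K\in\mathcal S^N(\rho_Hw)\qquad\text{near }H=\mathrm{ff}_{\mathcal T}.\tag{4.8}$$

• *The faces $\mathrm{lb}_{\mathcal D},\mathrm{rb}_{\mathcal D}$.* Let $\alpha>\epsilon$ be admissible. Expanding $GPG_\alpha$ in two ways gives

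$$G-G_\alpha=G\Pi'_\alpha-\Pi G_\alpha.$$

The right side has kernel $\sum a_j(z)\overline{b_j(z')}$, a finite sum. The $a_j,b_j$ are conormal by Proposition 3.2, and $Pa_j,\ P^*b_j\in C_c^\infty$. By Proposition 4.2 for $P$ and $P^*$, this kernel is polyhomogeneous on $Z$.

Near $\mathrm{lb}_{\mathcal D}$ we have $G=K\in\mathcal A(w)$. There, (4.3) for $T^{-\alpha}PT^\alpha$ gives $G_\alpha\in\mathcal A((T/T')^{\alpha-\epsilon}w)$. Hence

$$K\in\mathcal S^\infty(w)+\mathcal A\bigl((T/T')^{\alpha-\epsilon}w\bigr)\qquad\text{near }\mathrm{lb}_{\mathcal D}.$$

Since $\alpha$ can be arbitrarily large, for every $\Lambda$ there is a polynomial $p\ne0$ with

$$p(\rho_H\partial_{\rho_H})K\in\mathcal A(\rho_H^\Lambda w)\qquad\text{near }H=\mathrm{lb}_{\mathcal D}.\tag{4.9}$$

Taking adjoints gives the same at $\mathrm{rb}_{\mathcal D}$.

• *Combining the gains.* Work in a chart of $Z$; at most four faces meet there. Let $p$ be a common multiple of the polynomials supplied above, including the linear factor from (4.7) and (4.8). For a nonempty set $I$ of faces put $K_I=\prod_{j\in I}p(V_j)K$. We claim that

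$$K_I\in\mathcal A\bigl(w\rho_I^{N-\epsilon/20}\rho_j^\epsilon\bigr)\qquad\text{for each }j\in I.$$

If $j\ne\mathrm{lb}_{\mathcal D},\mathrm{rb}_{\mathcal D}$, this follows from (4.5), (4.7) or (4.8). Otherwise, $K_I$ lies in both $\mathcal A(w\rho_I^N)$ and $\mathcal A(w\rho_j^\Lambda)$. Take the geometric mean of these bounds with exponents $1-\kappa$ and $\kappa$. Here $\kappa\in(0,1)$ is fixed with $\kappa N\le\epsilon/20$, and $\Lambda$ in (4.9) is chosen with $\kappa\Lambda\ge\epsilon$. This proves the claim.

Now take the geometric mean over $j\in I$. Since $|I|\le4$, it gives $K_I\in\mathcal A(w\rho_I^{N+\epsilon/5})$. This is (2.3) at order $N+\epsilon/5$. ∎

### 4.4. Proof of Theorem 1.2

By Propositions 3.2 and 4.3, $K\in\mathcal S^\infty(w)$. So $K$ is polyhomogeneous, and $G=Q+K$ lies in the stated calculus.

Undo the normalization of §3. This multiplies kernels by $\Gamma(z)/\Gamma(z')$, which is a monomial in boundary defining functions times a smooth positive function, with exponent zero at $\mathrm{ff}_{\mathcal D}$ and $\mathrm{ff}_{\mathcal T}$. In terms of the original weights, (4.3) becomes

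$$K\in\mathcal A\bigl((T/T')^{\alpha_{\mathcal D}}\,\ell^{-\beta^-}\ell'^{\,1+\beta^+}g^\epsilon\bigr).\tag{4.10}$$

The exponents occurring in a polyhomogeneous function have real parts at least those of any weight bounding it. Reading off the orders of (4.10) from the table in §1.1 gives all the asserted bounds except the first two. Those follow from (4.7) and (4.8): below order $\epsilon$, respectively $1$, only terms annihilated by $\rho_H\partial_{\rho_H}$ can occur.

Finally, $\Pi'=E-PK$ and $\Pi=E'-KP$ are polyhomogeneous and satisfy (4.10), by Lemma 2.3. They have finite rank. The kernel of $\Pi'$ has compact support in $z$, and that of $\Pi$ has compact support in $z'$. Their other factors are thus polyhomogeneous on $M$, with the bounds asserted at $\mathrm{rb}_{\mathcal D},\mathrm{rb}_{\mathcal T}$ and at $\mathrm{lb}_{\mathcal D},\mathrm{lb}_{\mathcal T}$, respectively. Enlarge $\mathcal E$ at these four faces to contain their index sets; this preserves the bounds. Since $\mu$ is $R^{-1}$ times a positive b-density, passing to a right b-density lowers the index set of $\Pi'$ at $M\times\mathcal T$ by $1$. This gives the stated classes for $\Pi'$ and $\Pi$. ∎
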